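\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Gcal}{\mathcal{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Arithmetic of surfaces on moduli of local systems}
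\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Whang's effective determination of integral points from curves to algebraic surfaces in moduli spaces of $\SL_2$-local systems with fixed boundary traces. Suppose that no essential simple loop has a monodromy eigenvalue which is a rational function on the surface. Then the integral points lie on an effectively computable curve, up to the action of a single multitwist, unless the normalization of the surface is a Markoff type cubic. In that case Vieta involutions replace the multitwist. Without the hypothesis, or in dimension three, integral points can be Zariski dense although the stabilizer acts through a finite group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:1}

\subsection{\unskip}\label{sect:1.1}
Let $\Sigma$ be a compact oriented surface whose components have negative Euler characteristic, and assign integers $k$ to its boundary curves. The $\SL_2$-local systems on $\Sigma$ with boundary traces $k$ have a coarse moduli space $X_k$. This is an affine scheme over $\Z$, on which the mapping class group $\Gamma$ acts. We allow $\Sigma$ to be disconnected, so that products of such spaces are included. A subvariety of $X_k$ is \emph{degenerate} if it lies in a subvariety covered by nonconstant images of $\A^1$. Building on his descent theory \cite{whang2}, Whang proved the following for connected $\Sigma$.

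\begin{ntheorem}[{\cite[Theorem 1.3]{whang}}]
The integral points of a geometrically irreducible nondegenerate curve $C\subset X_k$ over $\Z$ can be effectively determined. They are finite in number, or form finitely many orbits under a multitwist preserving $C$.
\end{ntheorem}

The aim of this paper is to pass from dimension one to dimension two. The proof for curves rests on Runge's method: at each of the finitely many points at infinity, the trace of some simple loop stays bounded. A surface has a continuum of directions at infinity, and along some of them every nonconstant regular function may be unbounded. We classify these directions and determine the integral points near them.

\subsection{Main results}\label{sect:1.2}
Section \ref{sect:2} contains background. Throughout, $\Ocal$ denotes $\Z$ or the ring of integers of an imaginary quadratic field, and $V(\Ocal)=V\cap X_k(\Ocal)$. Algebraic curves may be reducible or empty. We write $\tr_a$ for the monodromy trace along a loop $a$.

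Call a geometrically irreducible subvariety $V\subset X_k$ \emph{unsplit} if $\tr_a^2-4$ is a nonsquare in $\C(V)$ for every essential simple closed curve $a\subset\Sigma$. In other words, no such curve has an eigenvalue which is a rational function on $V$. Such an eigenvalue would be a unit on the normalization. So $V$ is unsplit as soon as no $\tr_a$ is constant on $V$ and the normalization of $V_\C$ has only constant units. Recall that a \emph{Markoff type cubic} is an affine surface
\begin{equation}\label{eq:cubic}
x_1^2+x_2^2+x_3^2+x_1x_2x_3=c_1x_1+c_2x_2+c_3x_3+c_0.
\end{equation}
Our main result is the following.

\begin{theorem}\label{theorem1}
Let $V\subset X_k$ be a geometrically irreducible unsplit surface over $\Q$, with normalization $\nu:V^\nu\to V$. There is an effectively computable curve $C\subset V$ such that one of the following holds, for all $\Ocal$ at once.
\begin{enumerate}
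\item $V(\Ocal)=C(\Ocal)$.
\item An effectively computable multitwist $T$ preserves $V$ and acts on it with infinite order, and $V(\Ocal)=\bigcup_{j\in\Z}T^jC(\Ocal)$.
\item $V^\nu$ is isomorphic over $\Qbar$ to a Markoff type cubic, and $V$ is preserved by multitwists acting with infinite order. Let $\Omega$ be the set of points of $V^\nu$ over the fraction field of $\Ocal$ that lie above $V(\Ocal)$. Then
$$V(\Ocal)=C(\Ocal)\cup\nu(\Omega),\qquad\Omega=G\cdot(\Omega\cap\nu^{-1}C),$$
where $G$ is an effectively computable subgroup of finite index in the group generated by the Vieta involutions.
\end{enumerate}
\end{theorem}

Here effectivity means that one algorithm computes the data from equations for any $V$ satisfying the hypothesis. For connected $\Sigma$, Whang's theorem then determines the integral points on the nondegenerate components of $C$. When $V$ is not fibered in tori, a weaker hypothesis suffices.

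\begin{theorem}\label{theorem2}
Let $V\subset X_k$ be a geometrically irreducible surface over $\Q$ on which no essential simple closed curve has constant trace. Suppose that $V^\nu$ has no morphism to a curve with general geometric fiber $\G_m$; this holds if $V$ is of log general type. Then $\bigcup_\Ocal V(\Ocal)$ lies on an effectively computable curve.
\end{theorem}

For these surfaces, this is an effective form of the Lang--Vojta conjecture over $\Z$ and over imaginary quadratic rings of integers. If some traces are constant on a subvariety, one can cut $\Sigma$ along a maximal system of such curves and apply the theorem to the image, whenever that is a surface. Whang's results also solve one further equation on a Markoff type cubic \cite[Corollary 1.4]{whang}. We obtain an analogue for two equations on a pair of cubics.

\begin{corollary}\label{corollary3}
Let $S$ and $S'$ be moduli spaces $X_k$ of one-holed tori or four-holed spheres. If a geometrically irreducible surface $V\subset S\times S'$ over $\Q$ is of log general type and dominates both factors, then $V(\Z)$ lies on an effectively computable curve.
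\end{corollary}

By Theorem \ref{theorem1}, an unsplit surface with Zariski dense integral points has a mapping class symmetry of infinite order. Laurent's theorem on algebraic tori \cite{laurent} suggests that this should hold for every nondegenerate subvariety of positive dimension. It does not, and both of our restrictions are needed.

\begin{proposition}\label{proposition4}
For suitable $\Sigma$ and $k$, there are subvarieties $V\subset X_k$ of each of the following kinds such that $V(\Z)$ is Zariski dense in $V$, while the stabilizer of $V$ in $\Gamma$ acts on $V$ through a finite group:
\begin{enumerate}
\item a nondegenerate surface on which no essential simple closed curve has constant trace, and for which all three conclusions of Theorem \ref{theorem1} fail;
\item an unsplit threefold.
\end{enumerate}
\end{proposition}

We do not determine the integral points on split surfaces outside the scope of Theorem \ref{theorem2}, nor on subvarieties of higher dimension. In the square of the Markoff surface, the integral points of the threefold $x=x'$ already encode Frobenius's uniqueness conjecture.

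Section \ref{sect:3} studies $V$ at infinity. At each node of the boundary, the failure of Runge's method is governed by a binary quadratic form. Whang's theorem on nonarchimedean systoles makes this form nonpositive. If it vanishes identically, a quantitative version of that theorem bounds the genera in an infinite family of fibrations, and this forces $V$ to be a cubic. Otherwise only finitely many directions remain, and they are treated in Section \ref{sect:4} by multitwists and linear forms in logarithms.

We know of no earlier result of this kind for surfaces in $X_k$ when $\dim X_k>2$. The higher-dimensional Runge theorems of Levin \cite{levin} and Le Fourn \cite{lefourn}, and the Subspace Theorem method of Corvaja and Zannier \cite{cz}, impose conditions on the divisor at infinity which are not assumed here. The use of dual divisors to detect functions bounded along a valuation is taken from Xie \cite{xie}, who treated the affine plane, and from Abboud \cite{abboud1}. Abboud \cite{abboud2} characterizes smooth Markoff type cubics by their automorphisms and their boundary. In our setting neither is known in advance. The gain in Baker's theory for numbers close to $1$, used in Section \ref{sect:4.1}, goes back to Shorey \cite{shorey}.

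\section{Background}\label{sect:2}

\subsection{Surfaces and traces}\label{sect:2.1}
A simple closed curve on $\Sigma$ is \emph{essential} if it is not homotopic to a point or into $\partial\Sigma$. A \emph{multicurve} is a union of disjoint, pairwise nonisotopic essential curves. There are finitely many multicurves up to the action of $\Gamma$. A \emph{multitwist} is a product of powers of the Dehn twists $\tau_a$ along the components of a multicurve.

Fix generators for the fundamental group of each component, and let $|a|$ be the least word length in the free homotopy class of a loop $a$. Fix a finite set $\Gcal$ of loops, containing the generators and their pairwise products, whose traces generate the coordinate ring of $X_k$ over $\Z$. These traces embed $X_k$ in affine space, and we put $\|P\|=\max_{b\in\Gcal}|\tr_b(P)|$. A point of $X_k$ over a field of characteristic zero is the character of a semisimple representation over a finite extension. We refer to \cite[Section 2]{whang} for these matters.

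\subsection{Twist eigenfunctions}\label{sect:2.2}
Let $Q$ be an oriented multicurve. For $a\in Q$ choose $\lambda_a$ with $\lambda_a+\lambda_a^{-1}=\tr_a$, and assume $\lambda_a\neq\pm1$. Let $b$ be a loop transverse to $Q$, with $r$ crossings. Its monodromy is a product $g_r\cdots g_1$ of parallel transports between consecutive crossings. Suppose the $j$th crossing lies on $a$. Let $\Pi_j^{\pm1}$ be the projector onto the $\lambda_a^{\pm1}$-eigenline of the monodromy of $a$ there. Put $\iota_j=1$ if $b$ crosses $a$ from left to right, and $\iota_j=-1$ otherwise. Then
$$\tr_b=\sum_{\epsilon\in\{\pm1\}^r}\tr\bigl(g_r\Pi_r^{\epsilon_r}\cdots g_1\Pi_1^{\epsilon_1}\bigr).$$
We call the summands the \emph{twist eigenfunctions} of $b$. The \emph{weight} $\omega\in\Z^Q$ of a summand $\varphi$ is given by $\omega_a=\sum\iota_j\epsilon_j$, summed over the crossings with $a$. Two properties are immediate.

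First, $\varphi$ is a polynomial over $\Q$ in traces, the $\lambda_a$, and the $(\lambda_a-\lambda_a^{-1})^{-1}$. Replacing $\lambda_a$ by $\lambda_a^{-1}$ turns $\varphi$ into another twist eigenfunction of $b$, with $\omega_a$ negated. Second, with a suitable convention for its direction, $\tau_a$ inserts $a^{\iota_j}$ at each crossing with $a$. Hence
\begin{equation}\label{eq:twist}
\varphi\circ\tau_a=\lambda_a^{\omega_a}\varphi.
\end{equation}

\subsection{Nonarchimedean systoles}\label{sect:2.3}
The next lemma refines Whang's systole theorem \cite{whang2}, which asserts the existence of one essential curve with integral trace. The proof is the dual curve construction of Stallings and Culler--Shalen \cite{cs}, with control of the lengths. We use standard facts on trees from \cite{serre}.

\begin{lemma}\label{systole}
Let $F\supset\Q$ be a field with a discrete valuation $w:F^\times\twoheadrightarrow\Z$ trivial on $\Q$, and let $\rho\in X_k(F)$. Suppose that $\|w\|=\max_{b\in\Gcal}(-w(\tr_b))$ is positive. There are a nonempty multicurve $Q$ and positive integers $\mu_a$, $a\in Q$, with the following properties.
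\begin{enumerate}
\item $\sum_a\mu_a|a|\ll\|w\|$, with a constant depending only on $\Sigma$ and our choices in Section \ref{sect:2.1}.
\item For $a\in Q$ we have $w(\tr_a)\geq0$, and the reduction of $\lambda^2-\tr_a\lambda+1$ has its roots in the residue field of $w$.
\item Suppose $w(\tr_a^2-4)=0$ for all $a\in Q$. For each extension of $w$ to $F(\lambda_a:a\in Q)$, there is $m\in\Z^Q$ with $|m_a|=\mu_a$ such that $w(\varphi)\geq-\frac12\langle\omega,m\rangle$ for every twist eigenfunction $\varphi$ of weight $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Components of $\Sigma$ on which all traces are integral contribute no curves, so we may assume $\Sigma$ connected. Some loop has a trace of negative valuation, and hence has distinct eigenvalues in the completion $\widehat F$. In a suitably scaled eigenbasis for this loop, the semisimple representation $\rho$ has entries in $\widehat F$. Thus $\pi_1\Sigma$ acts on the Bruhat--Tits tree of $\widehat F$, and $b$ has translation length $2\max(0,-w(\tr_b))$.

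If the minimal sets of two generators are at distance $\delta>0$, their product has translation length at least $2\delta$. By Helly's property for subtrees, some vertex is therefore moved a distance $O(\|w\|)$ by every generator. Fix a triangulation of $\Sigma$. Since boundary loops have fixed vertices, we can label the vertices of the lifted triangulation equivariantly by vertices of the tree, so that labels are constant along each boundary line and neighbors have labels at distance $O(\|w\|)$.

On each side of a triangle, mark one point for each edge of the geodesic joining its two labels. The three geodesics of a triangle form a tripod and traverse each of its edges twice. Join the corresponding marked points by disjoint arcs. We obtain a closed $1$-manifold in the interior of $\Sigma$, which crosses the triangulation $O(\|w\|)$ times. The complementary regions in the universal cover are labelled equivariantly by vertices of the tree, with adjacent labels on adjacent regions.

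Absorb into the neighboring region every disk bounded by a component, and every annulus between a component and $\partial\Sigma$. Replace each family of parallel components by one curve $a$. Let $\mu_a$ be the distance between the labels on its two sides, and discard $a$ if $\mu_a=0$. This defines $Q$, which is nonempty because $\pi_1\Sigma$ fixes no vertex. As $\mu_a$ is at most the size of the family, (1) holds. As $\rho(a)$ fixes two distinct vertices, it fixes an edge, which gives (2).

In (3), Hensel's lemma lets us regard the $\lambda_a$ as elements of $\widehat F$. Attach to each label the additive norm on $\widehat F^2$ defined by its lattice class, normalized to have volume one. Parallel transport within a region preserves this norm. Since $\lambda_a-\lambda_a^{-1}$ is a unit, the lattices on both sides of $a$ are the direct sums of their intersections with the eigenlines. So the projectors do not decrease additive norms. Moreover, on crossing $a$ from left to right, the norm on the $\lambda_a^\epsilon$-eigenline changes by $-\epsilon m_a/2$, where $m_a=\pm\mu_a$. The product defining $\varphi$ thus lowers the norm of any vector by at most $\frac12\langle\omega,m\rangle$. This bounds the valuations of its eigenvalues, and hence of its trace.
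\end{proof}

\subsection{Markoff type cubic surfaces}\label{sect:2.4}
Let $S$ be the cubic \eqref{eq:cubic}. Its projective closure is smooth along the triangle of lines at infinity, whose intersection matrix is nonsingular. So $S$ is normal and has only constant units. The generic fiber of $x_i$ is a smooth conic, whose points at infinity are conjugate and defined over the extension by $\sqrt{x_i^2-4}$. The \emph{Vieta involution} $\sigma_i$ replaces $x_i$ by $c_i-x_jx_l-x_i$, where $\{i,j,l\}=\{1,2,3\}$.

We recall Markoff's descent \cite{markoff}. There is an effective $M$ such that, at a complex point with $|x_3|\geq|x_2|\geq|x_1|>M$, the involution $\sigma_3$ decreases $|x_3|$; likewise for the other orderings. Indeed, the new value $x_3'$ satisfies $|x_3x_3'|\leq3|x_2|^2$. If $|x_3'|\geq|x_3|$, then $|x_3|,|x_3'|\leq3|x_2|$. This gives $|x_1x_2|\leq|c_3|+6|x_2|$, which is absurd.

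\section{Surfaces at infinity}\label{sect:3}

From here through Section \ref{sect:4.5}, $V\subset X_k$ is a geometrically irreducible surface over $\Q$ on which no essential curve has constant trace. Every unsplit surface has this property. Let $F=\Q(V)$ and $R=\Q[V^\nu]$.

\subsection{Runge points}\label{sect:3.1}
A \emph{model} is a smooth projective surface $Y$ over $\Q$, with a birational morphism to the projective closure of $V$, such that the preimage $D$ of the hyperplane at infinity has simple normal crossings. Then $R=\Q[Y\setminus D]$. The pullback $H$ of that hyperplane is nef and big with support $D$, so $D$ is geometrically connected. We fix one model and obtain the others by blowing up closed points of the boundary. Components of $D$ are taken over $\Q$, and a \emph{node} is a closed point on two components.

A point of $Y$ is a \emph{Runge point} if some nonconstant $f\in R$ is regular there. A real valuation $w$ of $F$ is \emph{tight} if $w(f)\leq0$ for all nonzero $f\in R$.

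\begin{lemma}\label{runge}
Every closed point of a model other than a node is a Runge point.
\end{lemma}

\begin{proof}
This is clear off $D$. For a component $E$ of $D$, Lemma \ref{systole} gives an essential curve $a$ with $\ord_E(\tr_a)\geq0$. The nonconstant function $\tr_a$ is regular at each point of $E$ that lies on no other component.
\end{proof}

To \emph{deepen} a node on $E$ is to blow it up and pass to the new node on the strict transform of $E$. In local coordinates $(y,z)$ with $D=\{yz=0\}$ and $E=\{y=0\}$, this replaces $y$ by $y/z$. Any given nonzero meromorphic germ becomes a monomial times a unit after finitely many deepenings.

\subsection{Cusps}\label{sect:3.2}
Let $t\in R$ be nonconstant, and let $K$ be the algebraic closure of $\Q(t)$ in $F$. Then $B=\Spec(R\cap K)$ is a smooth affine curve with function field $K$. The generic fiber $V_K$ of $V^\nu\to B$ is a smooth, geometrically irreducible affine curve over $K$.

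\begin{definition}
A boundary component $E$ of a model is a \emph{cusp} if, for some $t$, the valuation $\ord_E$ is the only place at infinity of $V_K$, and $B$ has only one closed point at infinity. The nodes on $E$ above that point are \emph{cuspidal}. The cusp is \emph{toric} if $V_K$ is geometrically isomorphic to $\G_m$.
\end{definition}

For a cusp, the elements of $R$ without a pole along $E$ are exactly those of $\Q[B]$. So $E$ determines $K$, and $\ord_E$ is tight. We identify cusps on different models when they define the same valuation.

\begin{lemma}\label{tight}
Let $p$ be a node on a component $E$ with $\ord_E$ tight. Either $E$ is a cusp and $p$ is cuspidal, or $p$ becomes a Runge point after finitely many deepenings.
\end{lemma}

\begin{proof}
Lemma \ref{systole} gives a nonconstant $t\in R$ with $\ord_E(t)\geq0$. By tightness $\ord_E$ is trivial on $\Q(t)$, so it is a place at infinity of $V_K$. If there were another, Riemann--Roch would give a regular function $f\notin K$ on $V_K$ without a pole along $E$. Multiplying by an element of $\Q[B]$, we may assume $f\in R$. The functions $f,t$ are algebraically independent, but their restrictions to $E$ are not. This contradicts tightness.

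If $B$ has a point at infinity other than the image of $p$, some nonconstant $g\in\Q[B]$ is regular at that image. After deepening, $g$ is a unit times $z^j$ with $j\geq0$, so the node is a Runge point.
\end{proof}

Let $E$ be a cusp, with function field $\kappa(E)$. Apply Lemma \ref{systole} to $w=\ord_E$, and put $L=K(\lambda_a:a\in Q)$. Each $\tr_a$ is a nonconstant element of $\Q[B]$, so part (3) of that lemma applies. By part (2), $L$ embeds in $\kappa(E)$ over $K$. Fix an extension of $w$ to the field $F\otimes_KL$, with its vector $m$.

\begin{lemma}\label{units}
No $\lambda_a$ lies in $K$. Every nonzero twist eigenfunction $\varphi\in F\otimes_KL$ is a unit on $V_K\otimes_KL$, and $w(\varphi)=-\frac12\langle\omega,m\rangle$.
\end{lemma}

\begin{proof}
If $\lambda_a\in K$, it is a nonconstant unit on $B$. This is impossible, as $B$ has one point at infinity. So each $\lambda_a$ is inverted by exactly half of $\Gal(L/K)$, and the weights of the conjugates of $\varphi$ add up to zero. By Lemma \ref{systole}(3), the product of these conjugates has $w\geq0$. It is a nonzero regular function on $V_K$ without a pole at infinity, so it lies in $K^\times$. Hence $\varphi$ is a unit, and all the inequalities used are equalities.
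\end{proof}

\begin{lemma}\label{toric}
Suppose $V$ is unsplit and $E$ is a toric cusp. Then $\Q$ is algebraically closed in $\kappa(E)$. There are a multitwist $T$ along $Q$ and a nonconstant $\zeta\in L$ such that $\varphi\circ T=\zeta^{\langle\omega,m\rangle}\varphi$ for all twist eigenfunctions. The multitwist $T$ preserves $V$ and acts on it with infinite order. No positive power of $T$ fixes another cusp.
\end{lemma}

\begin{proof}
Since $[\kappa(E):K]=2$, we have $\kappa(E)\simeq L=K(\lambda_a)$ for each $a\in Q$. If $L$ contained an irrational algebraic number, then $\lambda_a$ would lie in $\Qbar(V)$, which is excluded.

The normalization of $B$ in $L$ has at most two closed points at infinity. Its units of norm one over $K$ therefore form a group $\pm\zeta_0^\Z$. Write $\lambda_a=\pm\zeta_0^{e_a}$, where $e_a\neq0$. Put
$$e=\prod_ae_a,\qquad T=\prod_a\tau_a^{2m_ae/e_a},\qquad\zeta=\zeta_0^{2e}.$$
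The stated formula follows from \eqref{eq:twist}. Let $u$ be a coordinate on the geometric generic fiber $\G_m$, with $w(u)=-1$. By Lemma \ref{units}, each $\varphi$ is a constant multiple of $u^{\langle\omega,m\rangle/2}$. So $T$ preserves this fiber and acts on it by $u\mapsto\zeta^2u$. Thus $T$ preserves $V$, with infinite order.

Let $w'$ be the valuation of another cusp, extended to $F\otimes_KL$. Then $w'(\tr_a)<0$ for $a\in Q$, since otherwise the two cusps would have the same field $K$ and would coincide. Hence $w'(\zeta)\neq0$. Choose $b\in\Gcal$ with $w(\tr_b)<0$. Grouping its eigenfunctions by the value $i=\langle\omega,m\rangle$, we get $\tr_b\circ T^j=\sum_i\zeta^{ij}\psi_i$, with $\psi_i\neq0$ for some $i\neq0$. So $w'(\tr_b\circ T^j)$ tends to $-\infty$ as $j\to\infty$ or as $j\to-\infty$. No positive power of $T$ can then fix $w'$.
\end{proof}

\subsection{The quadratic form of a node}\label{sect:3.3}
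Let $p$ be a node of $Y$, lying on the components $E_1$ and $E_2$. For nonzero $s\in\R_{\geq0}^2$, let $v_s$ be the monomial valuation at $p$ with value $s_i$ on a local equation of $E_i$. For fixed $f\neq0$, the number $v_s(f)$ is continuous in $s$. If $s$ is a primitive integer vector, then $v_s=\ord_{E_s}$ for a component $E_s$ which appears after blowing up nodes above $p$.

A \emph{boundary divisor} is a $\Q$-divisor supported on the boundary of a model. We identify divisors with their pullbacks, and evaluate valuations on them through local equations.

Suppose that there are boundary divisors $Z_1,Z_2$ on $Y$ such that $Z_i\cdot A=\ord_{E_i}(A)$ for all boundary divisors $A$ on $Y$. We then define
$$q(s,s')=(s_1Z_1+s_2Z_2)\cdot(s_1'Z_1+s_2'Z_2)-\frac{\min(s_1s_2',s_2s_1')}{\deg p}.$$
The function $q(s)=q(s,s)$ is a quadratic form with rational coefficients. We call $p$ \emph{flat} if the $Z_i$ exist and $q(s)$ vanishes identically.

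For primitive $s$, take a model containing $E_s$ and obtained by blowing up nodes above $p$. Let $M_s$ be the exceptional divisor on it whose coefficient along each $E_{s'}$ is $\min(s_1s_2',s_2s_1')$. As a function of $s'$, this coefficient is linear on either side of the ray through $s$. The usual toric computation gives, for exceptional $E_{s'}$, that $M_s\cdot E_{s'}$ is $-\deg p$ if $s'=s$, and is $0$ otherwise. Hence $Z_s=s_1Z_1+s_2Z_2-M_s/\deg p$ satisfies
\begin{equation}\label{eq:dual}
Z_s\cdot A=v_s(A),\qquad v_\theta(Z_s)=q(s,\theta),
\end{equation}
for all boundary divisors $A$ on all models and all real $\theta$ in the quadrant.

\begin{proposition}\label{nonflat}
If $p$ is not flat, then $v_\theta$ is tight for only finitely many rays $\theta$, all of them rational.
\end{proposition}

\begin{proof}
Suppose a boundary divisor $A$ has $A^2>0$, $A\cdot H>0$ and $v_\theta(A)<0$. Then $A$ is big, and a section of a multiple of $A$ is a nonzero $f\in R$ with $v_\theta(f)>0$. So $v_\theta$ is not tight.

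If the $Z_i$ do not both exist, some boundary divisor $A_0$ on $Y$ is orthogonal to all others and has a nonzero coefficient along $E_1$ or $E_2$. The divisors $A=H+tA_0$ show that $v_\theta$ can be tight only if $v_\theta(A_0)=0$. This leaves at most one ray, which is rational.

Now assume that the $Z_i$ exist, and let $s$ be primitive. By Lemma \ref{systole}, some nonconstant $f\in R$ has $v_s(f)\geq0$. On a model where $f$ is a morphism, its polar divisor $A_f$ is a boundary divisor with
$$A_f^2=0,\qquad A_f\cdot H>0,\qquad A_f\cdot Z_s=0.$$
The Hodge index theorem gives $q(s)=Z_s^2\leq0$, with equality only if $Z_s$ is numerically proportional to $A_f$. Thus $q\leq0$ on the quadrant. As $q$ is rational and nonzero, it vanishes there on only finitely many rays, all rational.

It remains to show that $v_\theta$ is not tight when $q(\theta)<0$. For $A=H+tZ_s$, formula \eqref{eq:dual} gives
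$$A^2=H^2+2tv_s(H)+t^2q(s),\quad A\cdot H=H^2+tv_s(H),\quad v_\theta(A)=v_\theta(H)+tq(s,\theta).$$
We may take any rational $s$ here, by homogeneity. At $s=\theta$ and $t=-v_\theta(H)/q(\theta)>0$, the first two expressions are positive and the third is zero. Increase $t$ slightly, and then take $t$ and $s$ rational and close to these values. The first paragraph now applies.
\end{proof}

\subsection{Flat nodes}\label{sect:3.4}
If $p$ is flat, then polarizing the identity $q(s)=0$ gives
\begin{equation}\label{eq:det}
Z_s\cdot Z_{s'}=\frac{|s_1s_2'-s_2s_1'|}{2\deg p}.
\end{equation}

\begin{proposition}\label{flat}
Let $p$ be flat, and let $s$ be primitive with $s_1,s_2>0$. Then $E_s$ is a toric cusp. If $f$ is a nonconstant regular function on its base, of degree $d(f)$ on $E_s$, then the polar divisor of $f$ is numerically equivalent to $d(f)Z_s$.
\end{proposition}

\begin{proof}
Let $f\in R$ be nonconstant with $v_s(f)\geq0$. By the equality case in the previous proof, $A_f\equiv d(f)Z_s$, where $d(f)=A_f\cdot E_s>0$. By \eqref{eq:dual}, the divisor $A_f$ has intersection zero with every other boundary component. So $E_s$ is the only horizontal component for the fibration $V^\nu\to B$ defined by $f$.

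For $s'\neq s$, the pole order of $f$ along $E_{s'}$ is $d(f)Z_s\cdot Z_{s'}>0$. This applies to every nonconstant element of $\Q[B]$. All of them therefore have a pole at the image of $E_{s'}$, and so $B$ has just one closed point at infinity. Hence $E_s$ is a cusp. Let $g_s$ be the genus of its geometric generic fiber, and let $n_s=[\kappa(E_s):K]$ be the number of punctures.

We claim that $g_s$ and $n_s$ are bounded. In what follows, constants are independent of $s$. Take $Q$ and $\mu_a$ from Lemma \ref{systole} for $v_s$, and put $|s|=s_1+s_2$. For $a\in Q$, the pole orders of $\tr_a$ along $E_1$ and $E_2$ add up to $d(\tr_a)|s|/(2\deg p)$, by \eqref{eq:det}. They are also $O(|a|)$, as one sees by multiplying the matrices of a fixed representation over a finite extension of $F$. Since $\|v_s\|\ll|s|$, Lemma \ref{systole}(1) gives
$$|s|\sum_{a\in Q}\mu_a\,d(\tr_a)\ll\sum_{a\in Q}\mu_a|a|\ll|s|.$$
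So $\sum_a\mu_a$ is bounded, and so is $n_s\leq d(\tr_a)$.

There are finitely many multicurves up to $\Gamma$. Hence, for some $\gamma\in\Gamma$, the loops of $\gamma\Gcal$ cross $Q$ a bounded number of times. By Lemma \ref{systole}(3), their traces have poles of bounded order along $E_s$. These traces generate $F$. They therefore map the generic fiber birationally onto a curve of bounded degree, which bounds $g_s$. This proves the claim.

A general geometric fiber is numerically equivalent to $n_sZ_s$. The class $K_Y+D$ is preserved by pushforward between models, and by pullback under the blowup of a node. The adjunction formula thus gives
$$\frac{2g_s-2+n_s}{n_s}=(K_Y+D)\cdot(s_1Z_1+s_2Z_2).$$
The right side is linear in $s$, and the left side is bounded on all primitive vectors in the open quadrant. So both vanish. Since $n_s\geq1$, we get $g_s=0$ and $n_s=2$.
\end{proof}

\section{Integral points on surfaces}\label{sect:4}

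An \emph{integral point} of a model is a complex point of $Y\setminus D$ whose image lies in $V(\Ocal)$ for some $\Ocal$. Implied constants in this section are effective and independent of $\Ocal$.

\subsection{Application of Baker's theory}\label{sect:4.1}
Let $h$ be the absolute logarithmic height. We use the following standard estimate \cite{bw}. Suppose $\alpha_1,\dots,\alpha_r$ are nonzero elements of a number field of degree at most $\delta$, and $b_1,\dots,b_r$ are integers with $\prod_j\alpha_j^{b_j}\neq1$. Then
\begin{equation}\label{eq:baker}
-\log\Bigl|\prod_j\alpha_j^{b_j}-1\Bigr|\ll_{r,\delta}\log\max(3,|b_1|,\dots,|b_r|)\prod_j\max(1,h(\alpha_j)).
\end{equation}
We also need a sharper estimate for numbers close to $1$. Far more general bounds are known \cite[Chapter 9]{waldschmidt}, but our case has a short proof by Thue's method.

\begin{lemma}\label{near}
Fix $\delta\geq1$, let $\ell$ be sufficiently large in terms of $\delta$, and let $n$ be a positive integer with $\log n\leq\sqrt\ell$. Let $\beta,\eta$ be nonzero elements of a number field of degree at most $\delta$, with
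$$|\eta-1|\leq\delta e^{-\ell},\qquad h(\eta)\leq\delta\ell,\qquad h(\beta)\leq\delta(\ell+n).$$
If $\beta\eta^n\neq1$, then $-\log|\beta\eta^n-1|\ll_\delta\ell+n$.
\end{lemma}

\begin{proof}
Put $J=\lceil2\delta^2\rceil+5$ and $M=\lceil J(1+n/\ell)\rceil$. If $\eta=1$ or $n<2J+2$, Liouville's inequality suffices. So we may assume $\eta\neq1$, $J\leq M\leq n$ and $|\beta\eta^n-1|\leq\frac12$. Write $\eta=e^{t_0}$ with $|t_0|\ll e^{-\ell}$.

By Siegel's lemma there are integers $a_{ij}$, not all zero and of size $e^{O(M\sqrt\ell)}$, such that
$$f(t)=\sum_{j=0}^{J-1}f_j(t),\qquad f_j(t)=\sum_{i=0}^{M-1}a_{ij}e^{(i+jn)t},$$
vanishes to order at least $(J-1)M$ at $t=0$. Put $g=\sum_j(\beta\eta^n)^{-j}f_j$, and let $o$ be its order at $t_0$.

Suppose that $r\leq J$ of the $f_j$ are nonzero. They are linearly independent because $M\leq n$. Their Wronskian is thus an exponential times a nonzero polynomial in $e^t$ of degree at most $r(M-1)$. It vanishes to order at least $(J-1)M-r+1$ at $0$, and to order at least $o-r+1$ at $t_0$. Hence $o\leq M+J\leq2M$.

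The nonzero number $\xi=g^{(o)}(t_0)=\sum a_{ij}(i+jn)^o\eta^i\beta^{-j}$ has height at most $2\delta M\ell+O(M\sqrt\ell)$. By Liouville's inequality,
$$\log|\xi|\geq-2\delta^2M\ell-O(M\sqrt\ell).$$
The Schwarz lemma on the disk $|t|\leq1/n$ gives $\log|f^{(o)}(t_0)|\leq-(J-3)M\ell+O(M\sqrt\ell)$. Therefore
$$\tfrac12|\xi|\leq|\xi-f^{(o)}(t_0)|\leq e^{O(M\sqrt\ell)}|\beta\eta^n-1|.$$
The lemma follows, since $M\ell\ll\ell+n$.
\end{proof}

\subsection{Integral points near a cusp}\label{sect:4.2}

\begin{proposition}\label{cusp}
Let $p$ be a cuspidal node on a cusp $E$. After finitely many deepenings, the complex points of $p$ have an effectively computable open neighborhood $U$ with the following properties.
\begin{enumerate}
\item If $E$ is not toric, then $U$ contains no integral point.
\item If $E$ is toric and $V$ is unsplit, then for each integral point $P\in U$ there is $j\in\Z$ with $\|T^jP\|<\|P\|$, where $T$ is given by Lemma \ref{toric}.
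\end{enumerate}
\end{proposition}

\begin{proof}
Keep the notation of Section \ref{sect:3.2}, and work at one complex point of $p$. Fix $a_0\in Q$. After deepening, we may choose local coordinates $(y,z)$, algebraic over $F$, with $D=\{yz=0\}$, $E=\{y=0\}$, and $\tr_{a_0}$ equal to a negative power of $z$. Elements of $K$ are then meromorphic functions of $z$ alone. Each $\tr_a$, $a\in Q$, has a pole at $z=0$. So $\lambda_a$ is also meromorphic in $z$, of some order $-d_a\neq0$. This embeds $F\otimes_KL$ in the field of meromorphic germs. Composing with an element of $\Gal(L/K)$, we may assume that the order along $y=0$ is the chosen extension of $w$.

For an integral point $P$, write $|z(P)|=e^{-\ell}$ and $|y(P)|=e^{-N\ell}$. It suffices to prove the assertions when both $\ell$ and $N$ exceed effective constants, since after further deepenings this holds on a neighborhood of the node. In this range, a fixed nonzero algebraic meromorphic germ $g$ satisfies
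\begin{equation}\label{eq:size}
\log|g(P)|=-w(g)N\ell+O(\ell).
\end{equation}
The number $\tr_{a_0}(P)\in\Ocal$ has height $O(\ell)$. So the value at $P$ of any fixed algebraic function of $z$ has bounded degree and height $O(\ell)$. We use only the finitely many twist eigenfunctions of the loops in $\Gcal$. By Lemma \ref{units}, the nonzero ones satisfy
\begin{equation}\label{eq:phi}
\log|\varphi(P)|=\tfrac12\langle\omega,m\rangle N\ell+O(\ell).
\end{equation}

We first prove (2). The function $\zeta$ has a zero or a pole at $z=0$. So we can choose $j$ with $j\log|\zeta(P)|=-\frac12N\ell+O(\ell)$. By Lemma \ref{toric} and \eqref{eq:phi}, all the eigenfunctions are of size at most $e^{O(\ell)}$ at $T^jP$. Hence $\log\|T^jP\|\ll\ell$. On the other hand, $\log\|P\|\geq N\ell-O(\ell)$ by \eqref{eq:size}, because some coordinate has a pole along $E$. This proves (2).

For (1), consider the group generated by the nonzero eigenfunctions, modulo constants, in the units of the geometric generic fiber. If $w$ were injective on it, it would be generated by one unit $u$. All traces would then be Laurent polynomials in $u$, and the fiber would be $\G_m$. So some Laurent monomial $f$ in the eigenfunctions is nonconstant on the fiber and has $w(f)=0$. Its total weight $\omega$ satisfies $\langle\omega,m\rangle=0$. The restriction $f(0,z)$ is a nonzero algebraic function of $z$. The germ $\Lambda=f(y,z)/f(0,z)-1$ is nonzero and has $w(\Lambda)\geq1$. Thus
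\begin{equation}\label{eq:small}
\Lambda(P)\neq0,\qquad-\log|\Lambda(P)|\geq N\ell-O(\ell).
\end{equation}

Choose integers $n_a$ with $n_a\log|\lambda_a(P)|=\frac12m_aN\ell+O(\ell)$. Since $\log|\lambda_a(P)|=d_a\ell+O(1)$, we have
\begin{equation}\label{eq:na}
n_a=\frac{m_aN}{2d_a}+O\Bigl(1+\frac N\ell\Bigr).
\end{equation}
The point $P_0=\prod_a\tau_a^{-n_a}P$ need not lie on $V$, but it lies in $X_k(\Ocal)$. By \eqref{eq:twist} and \eqref{eq:phi}, we have $\log\|P_0\|\ll\ell$. So its coordinates, and therefore $f(P_0)$, have height $O(\ell)$. Again by \eqref{eq:twist},
$$1+\Lambda(P)=\alpha\prod_a\lambda_a(P)^{\omega_an_a},\qquad\alpha=\frac{f(P_0)}{f(0,z(P))},\qquad h(\alpha)\ll\ell.$$
Comparing \eqref{eq:baker} with \eqref{eq:small} gives $N\ll\ell^{\#Q}\log N$. Hence $\log N\ll\log\ell$.

Now put $d=\prod_a|d_a|$ and $n=\lfloor N/(2d)\rfloor$. By \eqref{eq:na}, we have $n_a=nm_ad/d_a+r_a$ with $r_a=O(1+N/\ell)$. The function $\vartheta=\prod_a\lambda_a^{\omega_am_ad/d_a}$ has order $-d\langle\omega,m\rangle=0$ at $z=0$. So $\vartheta(0)$ is a fixed nonzero algebraic number. We obtain
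$$1+\Lambda(P)=\beta\eta^n,\qquad\eta=\frac{\vartheta(P)}{\vartheta(0)},\qquad\beta=\alpha\,\vartheta(0)^n\prod_a\lambda_a(P)^{\omega_ar_a}.$$
Here $|\eta-1|\ll e^{-\ell}$, $h(\eta)\ll\ell$ and $h(\beta)\ll\ell+n$. Lemma \ref{near} and \eqref{eq:small} give $N\ell\ll\ell+N$. This is impossible when both $\ell$ and $N$ are large.
\end{proof}

\subsection{Surfaces without flat nodes}\label{sect:4.3}

\begin{proposition}\label{case12}
Suppose that no node of $Y$ is flat. If there is no toric cusp, then conclusion (1) of Theorem \ref{theorem1} holds. If there is a toric cusp and $V$ is unsplit, then conclusion (2) holds.
\end{proposition}

\begin{proof}
Call a node \emph{settled} if it is a Runge point, or is a cuspidal node that is deep enough for Proposition \ref{cusp}. Blow up all unsettled nodes, and repeat. We claim that this process stops.

If not, K\"onig's lemma gives an infinite chain of unsettled nodes above one node $p$ of $Y$. They correspond to nested cones in the quadrant of $p$, which shrink to a ray $\theta$. Suppose $v_\theta$ is not tight. Then some nonzero $f\in R$ has $v_s(f)>0$ for all $s$ near $\theta$. This function is nonconstant and is regular at the late nodes of the chain, a contradiction. So $v_\theta$ is tight, and $\theta$ is rational by Proposition \ref{nonflat}. The chain then eventually consists of the deepenings of a node on $E_\theta$. This contradicts Lemma \ref{tight}, and proves the claim.

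On the resulting model, all closed points except finitely many cuspidal nodes are Runge points, by Lemma \ref{runge}. By quasi-compactness there are nonconstant $f_1,\dots,f_r\in R$, at least one of which is regular at each of these points. We scale them to be integral over the ring generated by the traces over $\Z$. Remove the neighborhoods $U$ of Proposition \ref{cusp} from the complex points of the model. What remains is compact, so $\min_j|f_j|\leq M$ there for some $M$.

At a point of $V(\Ocal)$ in the normal locus, each $f_j$ takes a value in $\Ocal$. Only finitely many elements of $\bigcup\Ocal$ have absolute value at most $M$. Let $C$ be a curve over $\Q$ containing the nonnormal locus and the corresponding level sets of the $f_j$. Every integral point outside $C$ then lies in the neighborhood $U$ of a node on a toric cusp. This proves the first assertion.

Suppose now that $V$ is unsplit and $E$ is a toric cusp, with multitwist $T$. A tight valuation is never centered at a closed Runge point: apply to the Runge function the minimal polynomial of its value there. By Lemma \ref{runge}, every cusp is therefore a component of $D$ or one of the $E_s$ at a node of $Y$. So there are finitely many cusps, by Proposition \ref{nonflat}. They are permuted by $T$, and Lemma \ref{toric} shows that $E$ is the only one.

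Hence any $P\in V(\Ocal)$ outside $C$ can be moved by a power of $T$ to a point of $V(\Ocal)$ with smaller $\|P\|$. As $\|P\|^2$ is an integer, finitely many such steps bring $P$ into $C$.
\end{proof}

\subsection{Surfaces with a flat node}\label{sect:4.4}

\begin{proposition}\label{case3}
If $V$ is unsplit and $Y$ has a flat node $p$, then conclusion (3) of Theorem \ref{theorem1} holds.
\end{proposition}

\begin{proof}
Let $s$ be primitive with $s_1,s_2>0$. By Proposition \ref{flat} and Lemma \ref{toric}, a multitwist acts on $V$ with infinite order, and $E_s$ is geometrically irreducible. So $\deg p=1$ and $E_s\simeq\mathbb P^1$. The base $B$ of this cusp is then $\A^1$, because its point at infinity is the image of a rational node. The double cover of $\mathbb P^1$ by $E_s$ is unramified at infinity, because $\lambda_a$ is a nonconstant unit above $B$. Let $x_s\in R\otimes\Qbar$ be the coordinate on $B$ for which the branch points are $\pm2$. It is unique up to sign, and its polar divisor is numerically $2Z_s$.

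\emph{The equation.} Take $s=(1,1)$ and $s'=(1,2)$, and put $x_1=x_s$, $x_2=x_{s'}$. Work over $\Qbar$, on a model where both are morphisms. By \eqref{eq:det}, the map $(x_1,x_2)$ has degree $4Z_s\cdot Z_{s'}=2$.

We claim that $x_1$ or $x_2$ has a pole along each boundary component. We know that $x_2=\infty$ on $E_s$ and $x_1=\infty$ on $E_{s'}$. Join a given component to $E_s\cup E_{s'}$ by a shortest chain in $D$, and say that the chain ends at $E_s$. It avoids $E_{s'}$, so $x_2$ is constant along it, with value $\infty$. This proves the claim.

Thus $V^\nu\to\A^2$ is finite of degree two, and
$$R\otimes\Qbar=\Qbar[x_1,x_2,W]/(W^2-\Delta)$$
with $\Delta\in\Qbar[x_1,x_2]$ squarefree. Both $x_i$ have generic fiber $\G_m$, so $\Delta$ has degree two in each variable. The square root of its leading coefficient in $x_2$ generates the function field of $E_s$ over $\Qbar(x_1)$. That coefficient is therefore a constant multiple of $x_1^2-4$, and symmetrically for $x_1$. After scaling $W$, we can write
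$$\Delta=(x_1x_2-c_3)^2-4(x_1^2+x_2^2-c_1x_1-c_2x_2-c_0).$$
Setting $x_3=\frac12(c_3-x_1x_2+W)$ identifies $V^\nu$ over $\Qbar$ with the cubic \eqref{eq:cubic}.

\emph{Rationality.} An element of $\Gal(\Qbar/\Q)$ multiplies $x_1,x_2$ by signs $\epsilon_1,\epsilon_2$, and multiplies $W$ by a scalar. Both $x_1$ and $x_2$ have poles along $E_{s+s'}$, so $W/(x_1x_2)$ restricts to the constant $1$ or $-1$ there. Since $E_{s+s'}$ is defined over $\Q$, the scalar is $\epsilon_3=\epsilon_1\epsilon_2$. Comparing coefficients in $\Delta=W^2$, we find that $c_i$ and $x_i$ are multiplied by $\epsilon_i$ for $i=1,2,3$. Hence $x_i^2\in R$, and the Vieta involutions of $V^\nu$ are defined over $\Q$.

\emph{Integrality.} Let $x$ be one of the six functions $x_i$, $x_i\circ\sigma_i$. Let $w$ be the place at infinity of its generic fiber over $\Qbar(x)$. The residue field of $w$ is $\Qbar(u)$ with $x=u+u^{-1}$. The regular functions with $w\geq0$ form the ring $\Qbar[x]$. By Lemma \ref{systole}(2), some nonconstant trace $\tr_a\in\Qbar[x]$ has an eigenvalue $\lambda\in\Qbar(u)$. This eigenvalue is a unit of $\Qbar[u^{\pm1}]$, so $\lambda=cu^j$ with $j\neq0$. Invariance of $\tr_a$ under $u\mapsto u^{-1}$ gives $c=\pm1$. Thus $\pm\tr_a=u^j+u^{-j}$ is a monic polynomial in $x$ over $\Z$.

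So all six functions are integral over the ring generated by the traces over $\Z$. The same is then true of $c_i=x_i+x_i\circ\sigma_i+x_jx_l$ and of $c_0$. If one of these constants is not an algebraic integer, then $V(\Ocal)$ is empty and we are done. Assume that they all are.

\emph{Descent.} Let $\Omega'$ be the set of points of $V^\nu$, over the fraction field of $\Ocal$, at which $x_1,x_2,x_3$ are algebraic integers. It contains $\Omega$, and is preserved by $G_0=\langle\sigma_1,\sigma_2,\sigma_3\rangle$. On $\Omega'$ we have $x_i^2\in\Ocal$, so $\sum_i|x_i|^4$ is an integer. By Section \ref{sect:2.4}, every $G_0$-orbit in $\Omega'$ contains a point with $\min_i|x_i|\leq M$. All such points lie on one curve $C_0$, independent of $\Ocal$.

The traces of $\Gcal$ are polynomials in the $x_i$ with algebraic coefficients. Let $d$ be a common denominator. The coordinates of the points of $\Omega'$, and the $c_i$, lie in the ring of integers $\Ocal'$ of a number field of bounded degree. Whether a point of $\Omega'$ lies in $\Omega$ depends only on its coordinates modulo $d\Ocal'$. The group $G_0$ acts on $(\Ocal'/d\Ocal')^3$, a set whose size is bounded independently of $\Ocal$. So a computable normal subgroup $G$ of finite index acts trivially on all these sets, and preserves $\Omega$.

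Let $g_j$ run over coset representatives for $G$. Then $\Omega=G\cdot(\Omega\cap\bigcup_jg_jC_0)$. We take for $C$ a curve over $\Q$ containing $\nu(\bigcup_jg_jC_0)$ and the nonnormal locus of $V$.
\end{proof}

\subsection{Proofs of Theorems \ref{theorem1}, \ref{theorem2} and Corollary \ref{corollary3}}\label{sect:4.5}
Theorem \ref{theorem1} is the combination of Propositions \ref{case12} and \ref{case3}. Under the hypotheses of Theorem \ref{theorem2} there is no toric cusp. By Proposition \ref{flat} there is then no flat node, and Proposition \ref{case12} applies. A surface fibered in $\G_m$ has logarithmic Kodaira dimension at most one, so it is not of log general type. Corollary \ref{corollary3} follows, because no essential curve has constant trace on $S$ or $S'$.

It remains to explain effectivity. Models, normalizations, Stein factorizations and intersection numbers are computable, so flatness is decided by linear algebra. If a component is a cusp or a point is a Runge point, this is verified by searching for the function in the definition. For a cusp, the arguments use only the properties of $(Q,m)$ recorded in Lemma \ref{units} and the paragraph before it, and only for loops in $\Gcal$. These properties are decidable, so $(Q,m)$ is found by enumeration. The constants in Proposition \ref{cusp} come from finitely many algebraic germs and from Section \ref{sect:4.1}. We run these searches in parallel with the blowups of Proposition \ref{case12}, whose proof shows that they terminate. The sets $U$ can be taken semialgebraic, and then the bound $M$ there is found by real quantifier elimination. The constructions in Proposition \ref{case3} are explicit. \qed

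\subsection{Proof of Proposition \ref{proposition4}}\label{sect:4.6}
Put $\varepsilon=(3+\sqrt5)/2$, so that $\varepsilon^3+\varepsilon^{-3}=18$.

(1) For a four-holed sphere with $k=(4,8,-8,4)$, the moduli space is
$$S:\quad x^2+y^2+z^2+xyz+48y=868;$$
see \cite[Section 2.3]{whang}. It contains the points
$$P(\lambda)=(\lambda+\lambda^{-1},\,18,\,-\varepsilon^3\lambda-\varepsilon^{-3}\lambda^{-1}),$$
which are integral for $\lambda\in\varepsilon^\Z$. For $\lambda\neq\pm1$, let $(y_0,z_0)$ be the center of the conic $x=\lambda+\lambda^{-1}$. The group $\G_m$ acts on this conic by letting $u$ multiply the forms $(y-y_0)+\lambda^{\pm1}(z-z_0)$ by $u^{\pm1}$. Let $P(\lambda,u)$ be the image of $P(\lambda)$ under $u$. Let $\tau$ be the Dehn twist along the curve with trace $x$. It is a product of two Vieta involutions, and with a suitable direction it acts by $u\mapsto\lambda^2u$.

Let $V\subset S\times S$ be the closure of the set of pairs $(P(\lambda,u),P(\varepsilon\lambda,u))$. For $\lambda=\varepsilon^j$ and $u=\varepsilon^{2j(j+1)n}$ with $j\geq1$, the pair is $(\tau^{(j+1)n}P(\lambda),\tau^{jn}P(\varepsilon\lambda))$. These points are integral and Zariski dense, so $V$ is defined over $\Q$. The surface $V$ dominates both factors. Hence no essential trace is constant on it, and it is nondegenerate by \cite[Theorem 1.1]{whang}. Both $\lambda$ and $\lambda^{-1}$ are linear combinations of the two $x$-coordinates. So $\lambda$ is a nonconstant unit on $V_\C$, and $V^\nu$ is not a Markoff type cubic. Also, $\C(V)=\C(\lambda,u)$ is obtained from the function field of either factor by adjoining $\sqrt{x^2-4}$.

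Suppose that $(\gamma,\gamma')\in\Gamma$ preserves $V$. Then $((x\circ\gamma)^2-4)/(x^2-4)$ is a square in $\C(S)$. The numerator and denominator have reduced divisors, and $S$ has only constant units, so the ratio is constant. Products of traces of disjoint essential curves are linearly independent on $S$, by the multicurve basis \cite{cm}. Therefore $\gamma$ fixes the curve with trace $x$, and acts as a power $\tau^i$. Likewise $\gamma'$ acts as $\tau^{i'}$. The pair then fixes $\lambda$, and multiplies $u$ both by $\lambda^{2i}$ and by $(\varepsilon\lambda)^{2i'}$. So $i=i'=0$.

(2) Let $\Sigma$ consist of three one-holed tori with boundary traces $2$. Then $X_k$ is the cube of the Cayley cubic $\G_m^2/\{\pm1\}$, where $-1$ acts by inversion. The group $\Gamma$ acts through $\SL_2(\Z)^3$ by monomial maps. Let $V$ be the image of $\G_m^3$ under
$$(u_1,u_2,u_3)\mapsto((u_1,u_2),(u_2,u_3),(u_3,u_1)).$$
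Its function field is that of $\G_m^3/\{\pm1\}$. The eigenvalues of essential curves are nonconstant monomials, so $V$ is unsplit. The points with all $u_i\in\varepsilon^\Z$ are integral and Zariski dense. A mapping class preserving $V$ is induced by a monomial automorphism of $\G_m^3$ that preserves the kernels of the three projections. Such an automorphism is diagonal with entries $\pm1$. So the stabilizer acts through a finite group. \qed

\begin{thebibliography}{99}

\bibitem{abboud1} M. Abboud, \emph{On the dynamics of endomorphisms of affine surfaces}, arXiv:2311.18381.

\bibitem{abboud2} M. Abboud, \emph{A dynamical characterisation of smooth cubic affine surfaces of Markov type}, arXiv:2512.10455.

\bibitem{bw} A. Baker and G. W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{cm} L. Charles and J. March\'e, \emph{Multicurves and regular functions on the representation variety of a surface in $\mathrm{SU}(2)$}, Comment. Math. Helv. \textbf{87} (2012), 409--431.

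\bibitem{cz} P. Corvaja and U. Zannier, \emph{On integral points on surfaces}, Ann. of Math. \textbf{160} (2004), 705--726.

\bibitem{cs} M. Culler and P. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem{laurent} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem{lefourn} S. Le Fourn, \emph{A tubular variant of Runge's method in all dimensions, with applications to integral points on Siegel modular varieties}, Algebra Number Theory \textbf{13} (2019), 159--209.

\bibitem{levin} A. Levin, \emph{Variations on a theme of Runge: effective determination of integral points on certain varieties}, J. Th\'eor. Nombres Bordeaux \textbf{20} (2008), 385--417.

\bibitem{markoff} A. Markoff, \emph{Sur les formes quadratiques binaires ind\'efinies}, Math. Ann. \textbf{17} (1880), 379--399.

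\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{shorey} T. N. Shorey, \emph{Linear forms in the logarithms of algebraic numbers with small coefficients I}, J. Indian Math. Soc. \textbf{38} (1974), 271--284.

\bibitem{waldschmidt} M. Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

\bibitem{whang} J. P. Whang, \emph{Arithmetic of curves on moduli of local systems}, Algebra Number Theory \textbf{14} (2020); arXiv:1803.04583.

\bibitem{whang2} J. P. Whang, \emph{Nonlinear descent on moduli of local systems}, Israel J. Math. \textbf{240} (2020), 935--1004.

\bibitem{xie} J. Xie, \emph{Intersection of valuation rings in $k[x,y]$}, arXiv:1403.6052.

\end{thebibliography}

\end{document}
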